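\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage[parfill]{parskip}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathbb{T}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\mk}{{\ast}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\title{Reconstructing level-1 networks by cutting open the root cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huber, van Iersel, Moulton, Scornavacca and Wu proved that a binary level-1 network displaying a given set of binets and trinets on a set~$X$ of taxa can be found, or shown not to exist, in $O(3^{|X|}\poly(|X|))$ time. Here we give a short, self-contained proof of this theorem. Once the root cycle is cut open at its reticulation, each of its two sides can be built by repeating a single connectivity test. The proof needs no case analysis of trinets and applies directly to input networks of any size. One further step lowers the base of the exponential from three to two. The same approach gives short proofs that the problem is polynomial-time solvable for binets and tiny-cycle networks, and that it is NP-hard even if only two types of trinet occur.
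\end{abstract}

\maketitle

\section{Introduction}

Evolutionary histories that involve hybridization or recombination are often described by phylogenetic networks. Among the simplest of these are the binary \emph{level-1} networks, in which no two cycles meet. A natural way to obtain such a network is to assemble it from smaller ones. For trees this is done by the \textsc{Build} algorithm of Aho et al.~\cite{aho}, which divides the taxa according to the connected components of a graph and then recurses. For level-1 networks, three-leaf trees do not always determine the network~\cite{gambette}, whereas three-leaf networks, or \emph{trinets}, do~\cite{encoding}. Two-leaf networks are called \emph{binets}.

Huber, van Iersel, Moulton, Scornavacca and Wu~\cite{source} asked when an arbitrary set of binets and trinets on~$X$ is displayed by a binary level-1 network. Their main theorem \cite[Theorem~2]{source} says that this can be decided, and a network constructed, in $O(3^{|X|}\poly(|X|))$ time. Its proof uses nine auxiliary graphs and digraphs, treats root cycles of size three separately, and verifies the output for each type of trinet in turn. Later work has given a simple treatment of binets~\cite{binets}, as well as polynomial-time methods that recover a network from all of its trinets~\cite{level2,trilonet}, but we know of no other proof of the general theorem.

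In this paper, we derive the theorem from three short lemmas, using one graph. We cut the root cycle open at its reticulation and end each of its two sides in a marker leaf, and we do the same to the \emph{input} networks whose root cycles have to map onto it. Each side then becomes an instance of the original problem whose solution has no cycle above the marker. The connectivity test that handles a root outside all cycles therefore also finds the subnetworks hanging from a side, and their order.

Several ingredients come from earlier work. From~\cite{source} we keep the top-down recursion, the search over left, right and low leaves, and the graph~$\cR$, which extends the graph used by \textsc{Build}. Assembling a cycle from separate networks for its two sides, each with a leaf standing in for the part below the reticulation, goes back to the exact algorithm of van Iersel, Kelk and Mnich~\cite{reflections} for maximizing the number of consistent triplets. That algorithm takes $O(m4^{|X|})$ time for~$m$ triplets. What we add is an exact criterion for displaying a network in terms of the opened sides (Lemma~\ref{lem:display}) and the resulting way of building a side (Lemma~\ref{lem:peel}).

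The rest of the paper is organized as follows. Section~\ref{sec:prelim} describes how a network decomposes at its root. In Section~\ref{sec:main} we prove the main theorem (Theorem~\ref{thm:main}) and then show that, with exponential space, the base three can be replaced by two (Theorem~\ref{thm:fast}). The next two sections recover the remaining theorems of~\cite{source}. Section~\ref{sec:tiny} treats binets and tiny-cycle networks (Theorem~\ref{thm:tiny}), and Section~\ref{sec:hard} proves NP-hardness (Theorem~\ref{thm:hard}). Our reduction avoids trinets of type~$S_1$, a case left open in~\cite[Section~7]{source}. We end with some questions in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

Throughout, \emph{network} means binary level-1 network. Thus a network~$N$ on a finite set~$X$ of \emph{taxa} is a single leaf, or a directed acyclic graph without parallel arcs that has one \emph{root} of indegree~0 and outdegree~2, and whose other vertices have (indegree, outdegree) equal to $(1,2)$, to $(2,1)$ (\emph{reticulations}) or to $(1,0)$ (\emph{leaves}). Its set of leaves is $\cL(N)=X$, and its cycles are pairwise vertex-disjoint. Here a \emph{cycle} consists of two distinct, internally disjoint directed paths with the same ends. The network is \emph{cycle-rooted} if its root lies on a cycle. We identify networks that are isomorphic by a map fixing the leaves, and we also allow the empty network~$\varnothing$.

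For a nonempty set $Z\subseteq X$, the \emph{lowest stable ancestor} $LSA(Z)$ is the last vertex that lies on all directed paths from the root to~$Z$. To form the \emph{restriction}~$N|Z$, take the union of the directed paths from $LSA(Z)$ to~$Z$, and then suppress vertices of indegree and outdegree one and merge parallel arcs for as long as possible. We put $N|\emptyset=\varnothing$ and $N|Y=N|(Y\cap X)$ for an arbitrary set~$Y$. The network~$N$ \emph{displays} a network~$T$ if $N|\cL(T)=T$, and it displays a set~$\cT$ of networks if it displays every member. We write $\cT|Y=\{T|Y : T\in\cT\}$. We say that~$\cT$ is a set \emph{on}~$X$ if the leaves of its members belong to~$X$, and that it is \emph{compatible} if some network on~$X$ displays it.

The \emph{join} $P\vee Q$ of two nonempty networks with disjoint leaf sets is obtained by making their roots the children of a new root. Let~$\mk$ be a marker that is not a taxon. A \emph{strand} is a network of the form
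\[
A_1\vee(A_2\vee(\cdots\vee(A_k\vee \mk))),\qquad k\geq 0,
\]
where $k=0$ gives the single leaf~$\mk$. Suppose that~$P$ and~$Q$ are strands, not both equal to~$\mk$, that~$C$ is a nonempty network, and that no taxon occurs in two of them. The network $[P,Q;C]$ is obtained by placing~$P$ and~$Q$ below a new root, merging the two copies of~$\mk$ into a reticulation, and adding an arc from this reticulation to the root of~$C$. For example, three of the trinets of~\cite{source} are
\begin{gather*}
T_1(x,y;z)=(x\vee y)\vee z,\qquad S_1(x,y;z)=[x\vee \mk,\,y\vee \mk;\,z],\\
S_2(x;y;z)=[x\vee(y\vee \mk),\,\mk;\,z].
\end{gather*}
To treat both constructions at once, we also write $[P,Q;\varnothing]$ for an arbitrary join $P\vee Q$.

Every network~$N$ with at least two leaves can be written as $[P,Q;C]$, uniquely up to exchanging~$P$ and~$Q$. Indeed, if the root is on no cycle, then its children have no common descendant and~$N$ is a join. Otherwise, as cycles are disjoint, the root is on exactly one cycle, this cycle contains exactly one reticulation, and all arcs leaving it are cut-arcs.

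We call $P,Q,C$ the \emph{pieces} of~$N$. The sets $L,R,B$ of leaves of~$N$ lying in them form the \emph{root partition} $(L,R,B)$, and we do not distinguish it from $(R,L,B)$. Parts of a partition are allowed to be empty. The sets~$L$ and~$R$ are the \emph{sides} of~$N$, their elements are \emph{high}, and those of~$B$ are \emph{low}. No part of the root partition is all of~$\cL(N)$, and $B\neq\emptyset$ precisely if~$N$ is cycle-rooted. The only networks containing~$\mk$ will be strands. These are not cycle-rooted, so when we decompose one we treat~$\mk$ as an ordinary leaf.

Restrictions can be computed piece by piece.

\begin{lemma}\label{lem:restrict}
Let $N=[P,Q;C]$ have root partition $(L,R,B)$ and let $\emptyset\neq Z\subseteq\cL(N)$.
\begin{enumerate}
\item[(i)] If~$Z$ is contained in $L$, $R$ or~$B$, then $N|Z$ equals $P|Z$, $Q|Z$ or $C|Z$, respectively.
\item[(ii)] Otherwise $N|Z=[\,P|Z^*,\,Q|Z^*;\,C|Z\,]$, where $Z^*=Z\cup\{\mk\}$ if~$Z$ meets~$B$ and $Z^*=Z$ if it does not.
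\end{enumerate}
\end{lemma}
\begin{proof}
In case~(i), all paths from the root of~$N$ to~$Z$ pass through the root of the piece in question and then stay in that piece.

In case~(ii), there are two paths from the root to~$Z$ that share only the root, so the root is $LSA(Z)$. The reticulation of the root cycle, if there is one, is kept precisely if~$Z$ meets~$B$, and then so are both paths leading to it. Hence what is kept of each piece is the union of the paths from its root to its leaves in~$Z^*$. Above the lowest stable ancestor of these leaves, this union is a chain of arcs and cycles from which nothing branches off, and it collapses into the arc entering the piece. The rest of the union simplifies to the restriction of the piece. If the root cycle is kept, then it does not collapse, because~$Z$ meets a side.
\end{proof}

In particular, a restriction of a network is a network, and the restriction of a strand to a set containing~$\mk$ is a strand. We also obtain the following familiar fact.

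\begin{observation}\label{obs:hereditary}
If $Z\subseteq Y$, then $(N|Y)|Z=N|Z$. Consequently, if~$N$ displays~$\cT$, then $N|Y$ displays $\cT|Y$.
\end{observation}

To see the identity, apply Lemma~\ref{lem:restrict} to both of its sides. This gives the same expression, except that on the left each piece is restricted to a larger set first, so induction on the number of vertices applies. For $T\in\cT$ and $Z=Y\cap\cL(T)$ we then have $(N|Y)|Z=N|Z=(N|\cL(T))|Z=T|Y$.

\section{Constructing a network from a set of level-1 networks}\label{sec:main}

\subsection{Outline}

Let~$\cT$ be a set of networks on~$X$, each with any number of leaves. We first express the condition that a network displays~$\cT$ in terms of its root partition and its pieces. For joins this gives a connectivity test. A strand is an iterated join, so repeating the test deals with strands. It then only remains to try all root partitions.

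\subsection{When does a network display the input?}

\begin{definition}
Let~$T$ be a network with leaf set $Z\subseteq X$.
\begin{enumerate}
\item[(a)] A partition $(L,R,B)$ of~$X$ \emph{fits}~$T$ if~$Z$ lies in one part or $(L\cap Z,R\cap Z,B\cap Z)$ is the root partition of~$T$.
\item[(b)] Let $S\subseteq X$. If~$T$ is cycle-rooted and $S\cap Z$ is a nonempty side of~$T$, then~$T^S$ is the piece of~$T$ on that side (a strand). In all other cases, $T^S=T|S$.
\end{enumerate}
A partition \emph{fits}~$\cT$ if it fits every member, and $\cT^S=\{T^S : T\in\cT\}$.
\end{definition}

By Lemma~\ref{lem:restrict}(i) and Observation~\ref{obs:hereditary},
\begin{equation}\label{eq:forget}
\cT^S|Y=\cT|Y\qquad\text{for all } Y\subseteq S.
\end{equation}

\begin{lemma}\label{lem:display}
A network $N=[P,Q;C]$ on~$X$ displays~$\cT$ if and only if its root partition $(L,R,B)$ fits~$\cT$ and its pieces $P,Q,C$ display $\cT^L,\cT^R,\cT|B$, respectively.
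\end{lemma}
\begin{proof}
It suffices to consider a single $T\in\cT$. Let $Z=\cL(T)$. If~$Z$ lies in one part, then the partition fits~$T$, the corresponding one of $T^L,T^R,T|B$ equals~$T$, and the other two are empty. The claim is then Lemma~\ref{lem:restrict}(i).

Otherwise $N|Z=[P|Z^*,Q|Z^*;C|Z]$, which has root partition $(L\cap Z,R\cap Z,B\cap Z)$. So~$N$ can only display~$T$ if $(L,R,B)$ fits~$T$. Suppose that it does, and write $T=[P',Q';C']$ with the pieces in the corresponding order. By uniqueness of the pieces, $N|Z=T$ if and only if $P|Z^*=P'$, $Q|Z^*=Q'$ and $C|Z=C'$, that is, if and only if $P,Q,C$ display $P',Q',C'$. Now $C'=T|B$. If $L\cap Z\neq\emptyset$ then $P'=T^L$, and otherwise~$P$ trivially displays both $P'=\mk$ and $T^L=\varnothing$. The same holds for~$Q'$ and~$T^R$.
\end{proof}

A \emph{split} of~$\cT$ is a partition $(L,R)$ of~$X$ into two nonempty sets such that $(L,R,\emptyset)$ fits~$\cT$. A split does not separate the leaves of any cycle-rooted member of~$\cT$, so $\cT^L=\cT|L$ and $\cT^R=\cT|R$. For joins, Lemma~\ref{lem:display} therefore reads as follows.

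\begin{corollary}\label{cor:join}
Let $P\vee Q$ be a network on~$X$ with sides $L=\cL(P)$ and $R=\cL(Q)$. It displays~$\cT$ if and only if $(L,R)$ is a split of~$\cT$, $P$ displays $\cT|L$ and~$Q$ displays $\cT|R$.
\end{corollary}

Let $\cR(\cT)$ be the graph on~$X$ in which two elements are adjacent if they are leaves of the same cycle-rooted member of~$\cT$ or lie in the same side of some member. By the definition of fitting, the splits of~$\cT$ are exactly the partitions of~$X$ into two nonempty sets with no edge between them. So a split exists precisely if $\cR(\cT)$ is disconnected.

\subsection{Finding the blocks of a side}

Let $S\subseteq X$ and $Y_0=S\cup\{\mk\}$. As long as the graph $\cR(\cT^S|Y_{i-1})$ on~$Y_{i-1}$ is disconnected, let~$Y_i$ be its connected component containing~$\mk$ and put $S_i=Y_{i-1}\setminus Y_i$. Thus $(S_i,Y_i)$ is a split of $\cT^S|Y_{i-1}$. This process takes polynomial time and stops at some set~$Y_k$. If $Y_k=\{\mk\}$, then we call~$S$ \emph{peelable}, with \emph{blocks} $S_1,\ldots,S_k$. The empty set is peelable and has no blocks.

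\begin{lemma}\label{lem:peel}
Let $S\subseteq X$.
\begin{enumerate}
\item[(i)] If some strand on $S\cup\{\mk\}$ displays~$\cT^S$, then~$S$ is peelable.
\item[(ii)] If~$S$ is peelable and, for each block~$S_i$, the network~$A_i$ on~$S_i$ displays $\cT|S_i$, then the strand $A_1\vee(\cdots\vee(A_k\vee\mk))$ displays~$\cT^S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let~$P$ be such a strand and suppose that $Y_k\neq\{\mk\}$. Then $P|Y_k$ is a strand with at least two leaves, hence a join, and it displays $\cT^S|Y_k$. By Corollary~\ref{cor:join} this set has a split, so the process would not have stopped at~$Y_k$.

(ii) Put $P_k=\mk$ and $P_{i-1}=A_i\vee P_i$. Trivially,~$P_k$ displays $\cT^S|Y_k$. By~\eqref{eq:forget},~$A_i$ displays $\cT^S|S_i$. Hence, if~$P_i$ displays $\cT^S|Y_i$, then~$P_{i-1}$ displays $\cT^S|Y_{i-1}$ by Corollary~\ref{cor:join}. It follows that~$P_0$ displays~$\cT^S$.
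\end{proof}

For example, let~$\cT$ consist of the trinets $S_2(x;y;b)$ and $T_1(x,y;z)$ and the binet $[z\vee\mk,\mk;b]$, and let $S=\{x,y,z\}$. The partition $(S,\emptyset,\{b\})$ fits~$\cT$, and
\[
\cT^S=\{\,x\vee(y\vee\mk),\ (x\vee y)\vee z,\ z\vee\mk\,\}.
\]
The process removes~$z$, then~$x$, then~$y$. Hence $[z\vee(x\vee(y\vee\mk)),\mk;b]$ displays~$\cT$.

\subsection{Assembling the network}

Call a partition $(L,R,B)$ of~$X$ \emph{admissible} if it fits~$\cT$, both~$L$ and~$R$ are peelable, and $\emptyset\neq B\neq X$. This can be tested in polynomial time.

\begin{theorem}\label{thm:main}
Given a nonempty set~$\cT$ of binary level-1 networks on~$X$, one can construct a binary level-1 network on~$X$ displaying~$\cT$, or determine that there is none, in $O(3^{|X|}\,|\cT|\,\poly(|X|))$ time and polynomial space. For a set of binets and trinets, the time is $O(3^{|X|}\poly(|X|))$.
\end{theorem}
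\begin{proof}
Consider the following algorithm, in which recursing on a set~$Y$ means running the algorithm for $\cT|Y$ on~$Y$.
\begin{enumerate}
\item[1.] If $|X|=1$, return the single leaf.
\item[2.] If~$\cT$ has a split $(L,R)$, recurse on~$L$ and~$R$ and return the join of the results.
\item[3.] Otherwise, search for an admissible partition $(L,R,B)$, and fail if there is none. Take the first one found. Recurse on~$B$ to obtain~$C$, recurse on the blocks of~$L$ and~$R$ to obtain strands~$P$ and~$Q$ as in Lemma~\ref{lem:peel}(ii), and return $[P,Q;C]$.
\end{enumerate}
If a recursive call fails, then the whole algorithm fails.

By induction on~$|X|$, any network that is returned displays~$\cT$. In Step~2 this follows from Corollary~\ref{cor:join}, and in Step~3 from Lemmas~\ref{lem:peel}(ii) and~\ref{lem:display}.

Conversely, suppose that some network~$N$ on~$X$ displays~$\cT$. If Step~3 is reached, then~$N$ is cycle-rooted by Corollary~\ref{cor:join}, and its root partition is admissible by Lemmas~\ref{lem:display} and~\ref{lem:peel}(i). So the search succeeds. Whichever split or partition is chosen, every recursive call receives a restriction of~$\cT$ to a proper subset of~$X$. This restriction is compatible by Observation~\ref{obs:hereditary}, so the call succeeds by induction.

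The sets on which a call recurses partition its taxa into at least two nonempty parts. Hence there are fewer than $2|X|$ calls in total. Each tests at most~$3^{|X|}$ partitions, one at a time, in $O(|\cT|\poly(|X|))$ time per partition. Finally, there are only $O(|X|^3)$ binets and trinets with leaves in~$X$.
\end{proof}

This completes the proof of the main theorem of~\cite{source}, together with its extension to larger input networks. If there are very many of these, one may first replace them by the binets and trinets they display, as in~\cite[Corollary~1]{source}, so that~$|\cT|$ does not multiply the exponential term. This optional step uses the fact that two networks on the same set of at least three taxa are equal if they display the same trinets~\cite{encoding}.

\subsection{Speeding up the search}

Whether a side is peelable does not depend on the other two parts of the partition. This leads to a faster algorithm.

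\begin{theorem}\label{thm:fast}
If exponential space is allowed, then Theorem~\ref{thm:main} holds with~$2^{|X|}$ in place of~$3^{|X|}$.
\end{theorem}
\begin{proof}
Only the search in Step~3 has to be changed. Call $S\subseteq X$ a \emph{candidate} if it is peelable and, for every $T\in\cT$, the set $S\cap\cL(T)$ is empty, all of $\cL(T)$ or a side of~$T$. Let~$\cH$ be the graph on~$X$ in which two taxa are adjacent if both are high in some member of~$\cT$.

If $(L,R,B)$ is admissible, then~$L$ and~$R$ are candidates and~$B$ is a union of components of~$\cH$. Conversely, any partition with these properties fits~$\cT$. Indeed, suppose that the leaves of $T\in\cT$ do not lie in one part. Then $L\cap\cL(T)$ and $R\cap\cL(T)$ are each empty or a side of~$T$, and they are not both empty. So some high leaf of~$T$ is outside~$B$, and hence all of them are. The two sets therefore partition the high leaves of~$T$ and must be its two sides.

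For $Y\subseteq X$, let $f(Y)$ be the statement that~$Y$ is the disjoint union of a candidate and zero or more components of~$\cH$. Then $f(Y)$ holds precisely if~$Y$ is a candidate or $f(Y\setminus K)$ holds for some component $K\subseteq Y$. Thus~$f$ can be tabulated, with witnesses, in $O(2^{|X|}|\cT|\poly(|X|))$ time.

Now search for a candidate~$L$ such that $\emptyset\neq L\neq X$ and $f(X\setminus L)$ holds. If an admissible partition exists, then one of its first two parts is such a set. Conversely, such a set and a witness for $f(X\setminus L)$ give a fitting partition $(L,R,B)$ with~$L$ and~$R$ peelable and $B\neq X$. Since~$\cT$ has no split in Step~3, we also have $B\neq\emptyset$, so this partition is admissible.
\end{proof}

\section{Constructing a network from binets or tiny-cycle networks}\label{sec:tiny}

A \emph{tiny-cycle} network is one in which all cycles have three vertices. Every binet is such a network and, by Lemma~\ref{lem:restrict}, so is every restriction of a tiny-cycle network. The next result comprises Theorems~1 and~3 and Corollary~2 of~\cite{source}. For binets, the digraph in its proof is the one used in~\cite{binets}.

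\begin{theorem}\label{thm:tiny}
For a set~$\cT$ of tiny-cycle networks on~$X$, one can construct a binary level-1 network on~$X$ displaying~$\cT$, or determine that there is none, in polynomial time.
\end{theorem}
\begin{proof}
Again we only change Step~3. Form the digraph on~$X$ with an arc $(x,y)$ whenever some $T\in\cT$ has~$x$ and~$y$ as leaves, with~$x$ high or~$y$ low. No arc leaves a set $B\subseteq X$ precisely if, for every $T\in\cT$, the set $B\cap\cL(T)$ is empty, all of $\cL(T)$ or the set of low leaves of~$T$. By computing strongly connected components, we find such a set with $\emptyset\neq B\neq X$, and we fail if there is none. If~$\cT$ is compatible and has no split, then the low leaves of a solution form such a set by Lemma~\ref{lem:display}.

Put $L=X\setminus B$ and recurse on~$L$ and~$B$ to obtain networks~$A$ and~$C$. Every cycle-rooted member of~$\cT$ has the form $[A'\vee\mk,\mk;C']$. Hence $(L,\emptyset,B)$ fits~$\cT$, and each~$T^L$ equals $T|L$ or $(T|L)\vee\mk$ and so is displayed by $A\vee\mk$. We return $[A\vee\mk,\mk;C]$, which displays~$\cT$ by Lemma~\ref{lem:display}. As before, the recursive calls succeed if~$\cT$ is compatible, and there are fewer than $2|X|$ calls.
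\end{proof}

\section{Complexity of constructing a network from two types of trinet}\label{sec:hard}

Like the reductions in~\cite{source,jansson}, ours starts from the NP-hard problem \textsc{SetSplitting}~\cite{garey}: given a collection~$\cC$ of three-element subsets of a set~$U$, can~$U$ be coloured with two colours so that no member of~$\cC$ is monochromatic? We pass through the problem of partitioning a digraph into two acyclic sets. That problem was shown to be NP-hard by Bokal et al.~\cite{bokal} and was applied to triplets in~\cite{ternary}. We include the short argument for its hardness.

\begin{theorem}\label{thm:hard}
Deciding whether a set of trinets is displayed by a binary level-1 network is NP-hard, even if all trinets are of type~$T_1$ or~$S_2$. The same holds if the network is required to have exactly one reticulation.
\end{theorem}
\begin{proof}
Given $(U,\cC)$, build a digraph~$D$ as follows. Start with the vertex set~$U$. For each member of~$\cC$, add a new directed triangle, match its vertices to the three elements of that member, and join each matched pair by arcs in both directions. To make~$D$ weakly connected, add one more vertex with an arc to every other vertex. A two-colouring of~$D$ has no monochromatic directed cycle precisely if matched vertices have different colours and none of the added triangles is monochromatic. Hence $(U,\cC)$ is a yes-instance if and only if the vertices of~$D$ can be partitioned into two sets inducing acyclic subgraphs.

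Take two taxa $v,v'$ for each vertex~$v$ of~$D$, and one further taxon~$b$. Let~$\cT$ consist of
\[
S_2(v;v';b)\ \text{ for each vertex } v,\qquad T_1(v,v';u)\ \text{ for each arc } (u,v).
\]
In a strand $P=A_1\vee(\cdots\vee(A_k\vee\mk))$, put $h(x)=i$ for $x\in\cL(A_i)$ and $h(\mk)=k+1$. Let $x,y,z$ be distinct leaves with $h(y)<h(z)$. By Lemma~\ref{lem:restrict}, $P|\{y,z\}=y\vee z$, and $P|\{x,y,z\}$ is a join in which the leaves with the least value of~$h$ form one side. Therefore
\begin{equation}\label{eq:order}
P\text{ displays } x\vee(y\vee z)\quad\Longleftrightarrow\quad h(x)<h(y).
\end{equation}

First suppose that~$D$ has a partition into two acyclic sets. List each set in a topological order $v_1,\ldots,v_t$ and form the strand whose networks~$A_i$ are the single leaves $v_1,v_1',\ldots,v_t,v_t'$, in this order. Call the two strands~$P$ and~$Q$. The network $[P,Q;b]$ has one reticulation and its root partition fits~$\cT$. By Lemma~\ref{lem:display}, it displays~$\cT$ provided that the strand containing any vertex~$v$ displays $v\vee v'$, $v\vee(v'\vee\mk)$, and $u\vee(v\vee v')$ for each arc $(u,v)$ with~$u$ in the same strand. These conditions hold by~\eqref{eq:order} and the sentence preceding it.

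Now suppose that some network displays~$\cT$, and let $(L,R,B)$ be its root partition. As this partition fits $S_2(v;v';b)$, the taxa~$v$ and~$v'$ lie in the same part, and so does~$b$ unless $b\in B$. No part contains all taxa, so $b\in B$. As the partition fits $T_1(v,v';u)$, we have $u\in B$ if and only if $v\in B$, for each arc $(u,v)$. Since~$D$ is weakly connected and~$B$ does not contain all taxa, it follows that $B=\{b\}$. By Lemma~\ref{lem:display}, the strand containing~$v$ displays $v\vee(v'\vee\mk)$, so $h(v)<h(v')$ by~\eqref{eq:order}. If $(u,v)$ is an arc with~$u$ in the same strand, then this strand also displays $u\vee(v\vee v')$, so $h(u)<h(v)$ by~\eqref{eq:order}. Hence the two sides partition the vertices of~$D$ into two acyclic sets. Together with the previous paragraph, this proves both statements.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Our proof of Theorem~\ref{thm:main} rests on two properties of level-1 networks: restrictions can be computed piece by piece, and the side of an opened cycle is an iterated join. The only exponential step is the choice of the root partition. We do not know whether the running time of Theorem~\ref{thm:fast} can be achieved in polynomial space, or whether its base can be brought below two.

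The sides of a biconnected component of a level-2 network can also be viewed as strands. However, restricting such a network can remove one reticulation of the component and keep the other, which merges sides. An analogue of Lemma~\ref{lem:display} that accounts for this would be a first step towards an exact supernetwork algorithm for level two.

\end{document}
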